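\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Two comparison inequalities for progression-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_k(N)$ be the size of a largest subset of $\{1,\dots,N\}$ with no $k$ term
arithmetic progression. We show that, for every $N$, every set of $N$ integers
has such a subset of size at least $\frac{31}{128}r_k(N)$, improving the
constant in a theorem of Koml\'os, Sulyok and Szemer\'edi. We also show that
$r_{k+1}(N)-r_k(N)$ is large for almost all $N$, and is often as large as
$N^{1-\varepsilon}$. These are partial results on two questions of Erd\H{o}s,
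neither of which we settle.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\geq 3$. For a finite set $X$ of integers, write $r_k(X)$ for
the greatest size of a subset of $X$ containing no progression
$$
x,\ x+d,\ \dots,\ x+(k-1)d,\qquad d\geq 1.
$$
Put $r_k(N):=r_k([N])$, where $[N]:=\{1,\dots,N\}$, and following Riddell
\cite{riddell} consider
$$
g_k(N):=\min_{|X|=N} r_k(X).
$$
Clearly $g_k(N)\leq r_k(N)$, and Erd\H{o}s asked whether $g_3(N)/r_3(N)\to 1$
\cite[Problem 201]{bloom}. We have not been able to decide this. Our main
result is the following step towards it.

\begin{theorem}\label{subsets}
For every $N\geq 1$ we have
$$
g_k(N)\ \geq\ \frac14\Big(1-\frac{1}{8(k-1)^2}\Big)r_k(N)\ \geq\ \frac{31}{128}\,r_k(N).
$$
Moreover, if $0<\varepsilon<1/4$ and $\mathcal{E}$ is the set of $N$ for which
$g_k(N)<(1/4-\varepsilon)r_k(N)$, then for $Y\geq 2$
$$
\sum_{N\in\mathcal{E},\ N\leq Y}\frac1N\ \ll_\varepsilon\ \sqrt{\log Y}.
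$$
In particular $\mathcal{E}$ has logarithmic density zero.
\end{theorem}

The idea is to thicken each point of an extremal subset of $[M]$ into a short
arc, and to place these arcs on a circle so that a progression lying in their
union must lie in a single arc. We then map $X$ to the circle by a random
affine map and keep the points that land in an arc. Very few progressions
survive, and we delete a point from each. The method loses one factor of $2$ in
preventing progressions from wrapping round the circle and another in
preventing rounding errors, so it cannot by itself answer Erd\H{o}s's question.

Koml\'os, Sulyok and Szemer\'edi \cite{kss} proved that
$g_3(N)\geq 2^{-15}r_3(N)$ for large $N$, as part of a general theorem on linear
relations. The best constant for all large $N$ that we have seen stated is
$1/34$, which is reported without proof in \cite{obryant}. Semchankau
\cite{semchankau} obtained $1/4+o(1)$ along a sequence of $N$ meeting every
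interval $[n,\,n\exp((\log n)^{1/2+o(1)})]$. Thus Theorem~\ref{subsets} comes
within $1/128$ of his constant for every $N$, and attains it for
logarithmically almost all $N$. The proofs in \cite{kss} and \cite{semchankau}
compress $X$ into a short interval by successive modular reductions, whereas
ours has only one step\footnote{Its ingredients are familiar. Random dilation
on the circle goes back to Erd\H{o}s's work on sum-free sets \cite{erdos65}, and
a random affine map to a torus followed by deletion is used by Green and Wolf
\cite{greenwolf} and by O'Bryant \cite{obryant}. A related rounding argument
for Sidon subsets appears in \cite{bailleul}. Behrend's bound is used to select
good scales in \cite{semchankau} and \cite{bls}.}.

Our second result concerns the dependence of $r_k(N)$ on $k$. Erd\H{o}s
\cite{erdos81} pointed out that it is not known for any $k\geq 3$ whether
$r_k(N)/r_{k+1}(N)\to 0$. The bounds of Kelley and Meka \cite{km} and Rankin
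\cite{rankin} give $r_3(N)=o(r_k(N))$ once $k$ is large, but do not separate
any given pair of consecutive lengths. We obtain an additive separation, which
is much weaker than what Erd\H{o}s asked for.

\begin{theorem}\label{lengths}
There is a constant $c=c(k)>0$ such that
$$
r_{k+1}(N)-r_k(N)\ \geq\ \exp\big((\log N)^c\big)
$$
for all $N$ in a set of natural density $1$. For every $\varepsilon>0$, we have
$$
r_{k+1}(N)-r_k(N)\ \geq\ N^{1-\varepsilon}
$$
for all $N$ in a set of upper density $1$.
\end{theorem}

Here the idea is that short intervals support much denser progression-free
sets than long ones. We attach such a set to one end of a long extremal set,
behind a gap. Averaging over $N$ shows that the gain usually outweighs the
cost of the gap\footnote{That a new extreme point can only be an end term of a
progression is also the starting point of the recent proof that the differences
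of consecutive van der Waerden numbers tend to infinity; see
\cite[Problem 138]{bloom}.}.

\section{Notation}

We call a set \emph{$k$-free} if it contains no $k$ term progression with
$d\geq 1$, and we write $T_k(X)$ for the number of such progressions in $X$.
Set
$$
\delta(N):=r_k(N)/N.
$$
The function $r_k$ is non-decreasing, and cutting an interval into $C$ equal
pieces shows that $r_k(CN)\leq Cr_k(N)$ for every integer $C\geq 1$.

Two results will be quoted. Since $r_k\geq r_3$, Behrend's construction
\cite{behrend} gives
\begin{align}
\delta(N)\geq \exp\big(-O(\sqrt{\log N})\big)\qquad (N\geq 2). \label{lower}
\end{align}
In the other direction, there is a $\gamma=\gamma(k)\in(0,1/2)$ such that, for
all large $N$,
\begin{align}
\delta(N)\leq \exp\big(-(\log N)^{\gamma}\big). \label{upper}
\end{align}
This is due to Kelley and Meka \cite{km} for $k=3$, and is the main result of
the preprint \cite{openai} for general $k$. We need \eqref{upper} only for
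Theorem~\ref{lengths}.

\section{Proof of Theorem \ref{subsets}}

Let $X$ be a set of $N$ integers. We begin with the known
bound\footnote{The exact maximum is determined, by this argument, in
\cite{abrego}.}
\begin{align}
T_k(X)\leq \frac{N^2}{2(k-1)}. \label{count}
\end{align}
To prove it, split $X$ from left to right into blocks $X_1,\dots,X_{k-1}$, each
of size at most $N/(k-1)+1$. Given a progression $x_1<\dots<x_k$ in $X$, let
$b(i)$ be the index of the block containing $x_i$, and let $j$ be the largest
index with $b(j)\geq j$. Such a $j$ exists because $b(1)\geq 1$, and $j<k$
because $b(k)\leq k-1$. Then
$$
j\leq b(j)\leq b(j+1)\leq j,
$$
so $x_j$ and $x_{j+1}$ both lie in $X_j$. This pair determines $j$, and hence
the whole progression. Therefore
$$
T_k(X)\leq\sum_{j=1}^{k-1}\binom{|X_j|}{2}
\leq \sum_{j=1}^{k-1}\frac{|X_j|}{2}\cdot\frac{N}{k-1},
$$
which is \eqref{count}.

The next lemma transfers an extremal set from an interval of any length to $X$.

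\begin{lemma}\label{transfer}
For every integer $M\geq 1$ and every finite set $X\subset\Z$,
$$
r_k(X)\ \geq\ \frac{\delta(M)}{4}\left(|X|-\frac{T_k(X)}{4(k-1)M}\right).
$$
\end{lemma}

We postpone the proof and first deduce the theorem. The lemma and
\eqref{count} give
\begin{align}
g_k(N)\ \geq\ \frac{N\delta(M)}{4}\left(1-\frac{N}{8(k-1)^2M}\right), \label{general}
\end{align}
and the first assertion is the case $M=N$.

For the second, put $C:=\lceil 1/\varepsilon\rceil$. If
$\delta(CN)\geq(1-\varepsilon)\delta(N)$, then \eqref{general} with $M=CN$ gives
$$
g_k(N)\geq \tfrac14(1-\varepsilon)(1-\varepsilon/32)\,r_k(N)
\geq(\tfrac14-\varepsilon)\,r_k(N).
$$
So every $N\in\mathcal{E}$ satisfies
\begin{align}
r_k(CN)<(1-\varepsilon)Cr_k(N). \label{drop}
\end{align}
Note also that $1\notin\mathcal{E}$. For real $t\geq 1$ define
$$
h(t):=\log\frac{t}{r_k(\lceil t\rceil)}.
$$
Since $\lceil Ct\rceil\leq C\lceil t\rceil$, we have
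$$
h(Ct)-h(t)=\log\frac{Cr_k(\lceil t\rceil)}{r_k(\lceil Ct\rceil)}
\ \geq\ \log\frac{Cr_k(\lceil t\rceil)}{r_k(C\lceil t\rceil)}\ \geq\ 0 .
$$
If $N\in\mathcal{E}$ and $t\in(N-1,N]$, then \eqref{drop} shows that this
difference exceeds $\varepsilon$. As $\int_{N-1}^N dt/t>1/N$, it follows that
\begin{align*}
\varepsilon\sum_{N\in\mathcal{E},\ N\leq Y}\frac1N
&\leq\int_1^Y\big(h(Ct)-h(t)\big)\frac{dt}{t}\\
&=\int_Y^{CY}h(t)\frac{dt}{t}-\int_1^{C}h(t)\frac{dt}{t}.
\end{align*}
We always have $h(t)\geq-\log 2$, and \eqref{lower} gives
$h(t)\leq O(\sqrt{\log t})$ for $t\geq 2$. The right-hand side is therefore
$O_\varepsilon(\sqrt{\log Y})$, as required.

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $A\subseteq[M]$ be $k$-free with $|A|=r_k(M)$. We work in the circle
$\R/2M\Z$, and define
$$
U:=\bigcup_{a\in A}\,[a,a+\tfrac12)\ \subseteq\ \R/2M\Z .
$$
Choose $\theta$ and $\varphi$ independently and uniformly from this circle, and
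let
$$
S:=\{x\in X:\ \theta x+\varphi\in U\}.
$$
Each $\theta x+\varphi$ is uniformly distributed, so
\begin{align}
\E|S|=\frac{|A|/2}{2M}\,|X|=\frac{\delta(M)}{4}\,|X|. \label{size}
\end{align}

Now fix a progression $x,x+d,\dots,x+(k-1)d$ in $X$, and suppose that it lies
in $S$. For $0\leq j\leq k-1$ write
$$
\theta(x+jd)+\varphi\equiv a_j+u_j \pmod{2M},
\qquad a_j\in A,\quad 0\leq u_j<\tfrac12 .
$$
Taking second differences, we find for $1\leq j\leq k-2$ that
$$
(a_{j-1}-2a_j+a_{j+1})+(u_{j-1}-2u_j+u_{j+1})\in 2M\Z .
$$
The first bracket is an integer, and hence so is the second. The second lies
in $(-1,1)$, and so vanishes. The first is then a multiple of $2M$ of absolute
value at most $2M-2$, and it vanishes too. Thus $(a_j)$ and $(u_j)$ are both
arithmetic progressions of real numbers. Since $A$ is $k$-free, the $a_j$ are
all equal.

Writing $u=u_0$ and $v=u_1-u_0$, we conclude that the pair
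$(\theta x+\varphi,\ \theta d)$ lies in the image in $(\R/2M\Z)^2$ of
$$
\big\{(a+u,\,v):\ a\in A,\ \ 0\leq u<\tfrac12,\ \ 0\leq u+(k-1)v<\tfrac12\big\},
$$
a set of area $|A|/(4(k-1))$. This pair is uniformly distributed on
$(\R/2M\Z)^2$. Indeed, $\theta d$ is uniform because $d\neq0$, and
$\theta x+\varphi$ is uniform for each fixed $\theta$. So our progression lies
in $S$ with probability at most $|A|/(16(k-1)M^2)$, and
\begin{align}
\E\,T_k(S)\leq\frac{\delta(M)}{4}\cdot\frac{T_k(X)}{4(k-1)M}. \label{survivors}
\end{align}
Removing one point from each progression in $S$ leaves a $k$-free set, so
$r_k(X)\geq|S|-T_k(S)$ for every $\theta$ and $\varphi$. The lemma follows on
taking expectations and using \eqref{size} and \eqref{survivors}.
\end{proof}

The lemma also restricts the possible counterexamples to Erd\H{o}s's question.
If $|X|=N$, and some $M$ satisfies $\delta(M)\geq5\delta(N)$ and
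$T_k(X)\leq\frac45(k-1)MN$, then it gives $r_k(X)\geq r_k(N)$.

\section{Proof of Theorem \ref{lengths}}

The construction is contained in the following inequality.

\begin{lemma}\label{gap}
If $L\geq1$ and $N>2L$ are integers, then
$$
r_{k+1}(N)\geq r_k(L)+r_k(N-2L).
$$
\end{lemma}

Assume this for the moment. Let $L\geq 1$ and $Y>2L$ be integers, and for
$2L<N\leq Y$ put
$$
\Delta(N):=r_k(N)-r_k(N-2L)\geq0 .
$$
The lemma says that $r_{k+1}(N)-r_k(N)\geq r_k(L)-\Delta(N)$. On the other
hand, by telescoping,
$$
\sum_{2L<N\leq Y}\Delta(N)\leq\sum_{Y-2L<N\leq Y}r_k(N)\leq 2L\,r_k(Y).
$$
Hence $\Delta(N)>r_k(L)/2$ for at most $4Y\delta(Y)/\delta(L)$ values of $N$.
We deduce that
\begin{align}
r_{k+1}(N)-r_k(N)\geq r_k(L)/2 \label{gain}
\end{align}
for all but at most $2L+4Y\delta(Y)/\delta(L)$ of the integers $N\in[Y]$. It
remains to choose $L=o(Y)$ with $\delta(Y)=o(\delta(L))$, so that the number of
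exceptions is $o(Y)$.

For the first assertion, take $L:=\lceil\exp((\log Y)^{\gamma})\rceil$. By
\eqref{lower} and \eqref{upper},
$$
\delta(Y)/\delta(L)\leq
\exp\big(-(\log Y)^{\gamma}+O((\log Y)^{\gamma/2})\big)\to0 .
$$
Also \eqref{lower} gives $r_k(L)/2\geq\exp((\log Y)^{\gamma/2})$ for large $Y$.
So \eqref{gain} proves the assertion with $c=\gamma/2$.

For the second, we may assume that $\varepsilon<1$. Put
$$
\lambda:=(1-\varepsilon/2)^{-1},\qquad Y_j:=\lceil\exp(\lambda^j)\rceil .
$$
Suppose that for some $\eta>0$ we had $\delta(Y_j)\geq\eta\,\delta(Y_{j-1})$
for all large $j$. Then
$$
\delta(Y_j)\gg\eta^j\geq(\log Y_j)^{-O_{\eta,\varepsilon}(1)},
$$
contrary to \eqref{upper}. So $\delta(Y_j)/\delta(Y_{j-1})\to0$ along a
subsequence of $j$. Along this subsequence take $Y=Y_j$ and $L=Y_{j-1}$. Then
$L=Y^{1-\varepsilon/2+o(1)}$, and \eqref{lower} gives
$r_k(L)/2\geq Y^{1-\varepsilon}$ for large $j$. By \eqref{gain}, all but $o(Y)$
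of the integers $N\leq Y$ satisfy $r_{k+1}(N)-r_k(N)\geq N^{1-\varepsilon}$,
which completes the proof.

\begin{proof}[Proof of Lemma \ref{gap}]
Choose $k$-free sets $D\subseteq[L]$ and $A\subseteq\{2L+1,\dots,N\}$ of sizes
$r_k(L)$ and $r_k(N-2L)$. Suppose that $x_0<x_1<\dots<x_k$ is a progression in
$D\cup A$. Since $A$ is $k$-free we must have $x_1\in D$, and since $D$ is
$k$-free we must have $x_k\in A$. Hence there is a $j$ with $1\leq j<k$ such
that $x_j\in D$ and $x_{j+1}\in A$. But then
$$
x_{j+1}=2x_j-x_{j-1}<2L,
$$
which is impossible. So $D\cup A$ is $(k+1)$-free.
\end{proof}

\end{document}
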